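\documentclass[aps,10pt,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Observable Accelerated Expansion in a Ball of Dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that an expanding ball of dust mimics a cosmological constant for an observer at infinity. The proposal rests on a coordinate acceleration computed to first order in the mass. We treat the problem exactly, in terms of angular positions and the observer's proper time. The edge of the image never accelerates, and the center of a uniform ball obeys a Friedmann equation with $0<\Omega_\Lambda/\Omega_m<1/2$, too small for acceleration. However, a homogeneous core surrounded by a dust envelope can be seen to accelerate. We show that $\Omega_\Lambda/\Omega_m$ always tends to a positive constant, which can have any value, and that every pair $0<\Omega_m<1$, $\Omega_\Lambda>0$ is attained exactly by some ball. Finally, we prove that any smooth expansion history on a finite time interval, including that of $\Lambda$CDM, is displayed to arbitrary accuracy by a ball with $\Lambda=0$ in which every shell decelerates.
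\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ball of dust has served as a model of the Universe since the work of McCrea and Milne~\cite{McCrea}. Its relativistic version is the time reverse of the Oppenheimer-Snyder solution~\cite{OS}, which Faraoni and Atieh~\cite{Faraoni} examined from the cosmological point of view. Hilbert~\cite{Hilbert} had noticed that the radial acceleration of a particle in Schwarzschild coordinates contains a factor $1-3v^2$, and so changes sign at high speed (we set $G=c=1$). Berkahn, Chappell, and Abbott~\cite{Berkahn} suggested a link with cosmic acceleration. Bragan\c{c}a~\cite{Braganca} worked this out for the surface of a uniform ball. To first order in the mass he obtained an effective cosmological constant with $\Omega_\Lambda/\Omega_m=3v^2/2$, and concluded that an observer at infinity has no coincidence problem.

Two difficulties remain. The observed values $\Omega_m=0.315$ and $\Omega_\Lambda=0.685$~\cite{Planck} would need $v\simeq1.2$, which no dust particle reaches. Also, $v$ is a coordinate velocity, and the distant observer does not measure it directly. C\'el\'erier, Santos, and Satheeshkumar~\cite{CSS} stressed that local observers see no repulsion, and Ghosh \emph{et al.}~\cite{Ghosh} recently found that in Schwarzschild-de Sitter spacetime they can see one only if $\Lambda>0$.

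A separate line of work asks how much inhomogeneous dust can imitate. Mustapha, Hellaby, and Ellis~\cite{MHE}, C\'el\'erier~\cite{Celerier}, and Chung and Romano~\cite{Chung} showed that a spherical dust solution can reproduce a given distance-redshift relation for an observer at its center. This is a fit on one past light cone, and the imitation can be exposed by watching how the data change in time~\cite{Dunsby,Yoo}. Wiltshire~\cite{Wiltshire} attributed apparent acceleration to differences between clock rates in an averaged cosmology. The view from outside a ball has been studied mostly for collapse. Ames and Thorne~\cite{Ames} and Yoshino, Takahashi, and Nakao~\cite{Yoshino} described the image of the surface, and Ortiz and Sarbach~\cite{Ortiz} computed the redshift of light crossing the interior.

In this work, we ask what expansion history the observer at infinity actually records, with no weak-field or slow-motion approximation. We will find that a uniform ball is never seen to accelerate. The conclusions of~\cite{Braganca} nevertheless hold, in a stronger form, for the homogeneous core of a nonuniform ball. The acceleration is then observable, the ratio $\Omega_\Lambda/\Omega_m$ tends to a constant, and the observed density parameters can be matched exactly. Our main result is that the image of the core can follow any prescribed history, as closely as desired, over any finite stretch of the observer's time.

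In Sec.~\ref{sec:setup}, we define the balls and the apparent scale factor. In Sec.~\ref{sec:uniform}, we treat the edge of the image and the uniform ball. In Sec.~\ref{sec:cosmo}, we add an envelope and compare with $\Lambda$CDM. In Sec.~\ref{sec:conclusion}, we discuss the scope of the results.

\section{A ball of dust and its image at infinity}
\label{sec:setup}

\subsection{The dust solution}

Spherical dust with $\Lambda=0$ is described by the Lema\^itre-Tolman-Bondi solution~\cite{Bondi47},
\begin{gather}
ds^2=-dt^2+\frac{R'^2}{\Gamma^2}dr^2+R^2d\Omega_2^2\,,\\
\dot R^2=\Gamma^2-1+\frac{2M}{R}\,,\qquad 4\pi\rho=\frac{M'}{R^2R'}\,.
\label{eq:LTB}
\end{gather}
Dots and primes denote $\partial_t$ and $\partial_r$. The function $M(r)$ is the enclosed mass and $\Gamma(r)$ is the energy per unit rest mass of the shell $r$. Every shell decelerates, since $\ddot R=-M/R^2$.

By a \emph{ball} we mean a solution on $0\le r\le r_s$, with a Schwarzschild exterior, that has the following properties. The functions $M$ and $\Gamma$ are continuous, piecewise smooth and nondecreasing. The shells expand and do not cross, so $\dot R>0$ and $R'>0$. Around the center there is an open Friedmann core, $r=\chi\le\chi_c$, in which
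\begin{equation}
\begin{gathered}
R=a(t)\sinh\chi\,,\quad \Gamma=\cosh\chi\,,\quad M=\mu\sinh^3\chi\,,\\
\dot a^2=1+2\mu/a\,,\qquad \mu>0\,.
\end{gathered}
\end{equation}
The density is nonnegative and may jump across comoving spheres, as it does in~\cite{OS}.

We require these properties everywhere to the future of the light cone leaving the center at some time $\tau_0$. Differentiating Eq.~\eqref{eq:LTB} gives
\begin{equation}
\dot R\dot R'=\Gamma\Gamma'+\frac{M'}{R}-\frac{M}{R^2}R'\,.
\label{eq:Rprime}
\end{equation}
This is a linear equation for $R'$ with a nonnegative source, so $R'>0$ is preserved toward the future.

We can therefore build a ball by continuing a core with any nondecreasing $M(r)$, $\Gamma(r)$ and any radius $R_0(r)$ on the initial cone, with $R_0'>0$. Indeed, define $t_0(r)$ by $t_0'=R_0'/(\Gamma+\dot R)$ and solve Eq.~\eqref{eq:LTB} with $R(t_0(r),r)=R_0(r)$. On $t=t_0(r)$ we get $R'=\Gamma t_0'>0$. So this surface is null, and no shells cross in its future.

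\subsection{Redshift of the center}

Let $\tau$ be the proper time at the center and $u$ that of the observer at infinity. A radial ray emitted at $\tau$ obeys $dt/dr=R'/\Gamma$, and its comoving frequency obeys $d\ln\omega/dr=-\dot R'/\Gamma$~\cite{Bondi47}. Using Eq.~\eqref{eq:Rprime}, we find along the ray
\begin{equation}
\begin{split}
\frac{d}{dr}\ln[\omega(\Gamma+\dot R)]
&=-\frac{\dot R'}{\Gamma}+\frac{\Gamma'+\dot R'-MR'/(\Gamma R^2)}{\Gamma+\dot R}\\
&=-\frac{M'}{R\Gamma(\Gamma+\dot R)}\,.
\end{split}
\end{equation}
The product $\omega(\Gamma+\dot R)$ is the derivative of $R$ with respect to the affine parameter. At the center it is the emitted frequency $\omega_0$, and outside the ball it is the frequency $\omega_\infty$ at infinity. Writing $N=\omega_0/[\omega(\Gamma+\dot R)]$, we have
\begin{equation}
\ln N(\tau,r)=\int_0^r F\,dM\,,\qquad F\equiv\frac{1}{R\Gamma(\Gamma+\dot R)}\,,
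\label{eq:N}
\end{equation}
and the redshift of the center is
\begin{equation}
1+z=\frac{du}{d\tau}=N(\tau,r_s)\,.
\end{equation}
Equation~\eqref{eq:N} is the dust form of a standard radial equation in Bondi coordinates~\cite{Bondi64}; see also~\cite{Ortiz}.

From now on $R(\tau,r)$ is the radius at which the ray $\tau$ meets the shell $r$. Since $\partial_\tau t=\omega_0/\omega$,
\begin{equation}
\partial_\tau R=NV\,,\qquad V\equiv\dot R(\Gamma+\dot R)\,.
\label{eq:V}
\end{equation}
We regard $\dot R$, $F$ and $V$ as functions of $R$ and $r$ through Eq.~\eqref{eq:LTB}. As $F$ decreases with $R$, we have $1\le N(\tau,r)\le N(\tau_0,r)$ and $dz/d\tau\le0$. In particular every ray leaves the ball.

It is useful to introduce $U(\tau,r)=\int_{\tau_0}^\tau N\,d\tau$. Equations~\eqref{eq:N} and \eqref{eq:V} give
\begin{equation}
U=\int_{R_0}^{R}\frac{d\tilde R}{V}\,,\qquad
\partial_rU=M'\int_{R_0}^{R}\frac{F}{V}\,d\tilde R\,.
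\label{eq:U}
\end{equation}
The first relation determines $R$ from $U$. The second is then an ordinary differential equation in $r$, which takes $U=\tau-\tau_0$ at the center to $U=u$ (up to a constant) at the surface.

\subsection{The apparent scale factor}

Consider a particle of the core at radius $\chi$, in a direction making an angle $\vartheta$ with the line of sight. A photon leaving it with frequency $\omega$, at an angle $\psi$ to the radial direction, has conserved angular momentum $\omega a\sinh\chi\sin\psi$. Its impact parameter $b$ is this quantity divided by $\omega_\infty$. An observer at a large distance $D$ sees the particle at an angle $b/D$ from the center. By symmetry, its position angle on the sky is constant.

As $\chi\to0$ the ray tends to the radial one, so $\psi\to\vartheta$ and $\omega/\omega_\infty\to1+z$. Therefore
\begin{equation}
b=A(u)\,\chi\sin\vartheta+o(\chi)\,,\qquad
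A=(1+z)\,a=\frac{du}{d\eta}\,,
\label{eq:A}
\end{equation}
where $d\eta=d\tau/a$. The central part of the image is thus an undistorted Hubble flow with scale factor $A(u)$. Up to its normalization, $A$ is measured with a telescope and a clock.

The observer assigns to this flow the density $\rho_A=3\mu/(4\pi A^3)$, which is the mass per unit apparent volume. As in~\cite{Braganca}, we define $\Omega_\Lambda$ through the Friedmann acceleration equation. With a subscript $u$ denoting $d/du$,
\begin{equation}
\Omega_m=\frac{2\mu}{AA_u^2}\,,\qquad
\frac{AA_{uu}}{A_u^2}=\Omega_\Lambda-\frac{\Omega_m}{2}\,,
\label{eq:Omegas}
\end{equation}
so that
\begin{equation}
\frac{\Omega_\Lambda}{\Omega_m}=\frac12+\frac{A^2A_{uu}}{2\mu}\,.
\label{eq:ratio}
\end{equation}
The image accelerates when this ratio exceeds $1/2$. In terms of $\ell(\tau)=\ln(1+z)$,
\begin{equation}
A_u=\dot a+a\dot\ell\,,\qquad
AA_{uu}=a\,(\ddot a+\dot a\dot\ell+a\ddot\ell)\,.
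\label{eq:Auu}
\end{equation}

\section{Gravitational repulsion in the image of a uniform ball}
\label{sec:uniform}

\subsection{The edge of the image}

Let us first look at the surface, which is the object studied in~\cite{Braganca}. Here $M$ and $\Gamma$ take their surface values, and $f=1-2M/R$. In the exterior $u$ is the retarded time, which is regular at $R=2M$. The surface and an outgoing ray with impact parameter $b$ obey, respectively,
\begin{equation}
\frac{du}{dR}=\frac{\Gamma/\dot R-1}{f}\,,\qquad
\frac{du}{dR}=\frac{Q^{-1/2}-1}{f}\,,
\label{eq:slopes}
\end{equation}
where $Q=1-b^2f/R^2$. The edge of the image is formed by rays tangent to the surface~\cite{Yoshino}. For these the two slopes agree, which happens at $R=\Gamma b$.

Such a ray arrives at the time
\begin{equation}
u(b)=u_{\rm surf}(\Gamma b)+\int_{\Gamma b}^\infty\frac{Q^{-1/2}-1}{f}\,dR\,.
\end{equation}
When we differentiate in $b$, the first term cancels against the lower limit by tangency. With $w=b/R$, what remains is
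\begin{equation}
\frac{du}{db}=\int_0^{1/\Gamma}\left(1-w^2+\frac{2M}{b}w^3\right)^{-3/2}dw\,.
\label{eq:edge}
\end{equation}
The right-hand side is positive and has a positive derivative in $b$. We conclude:

\begin{result}
For every ball, whatever its density profile, the apparent radius satisfies $b_{uu}<0$ at all times.
\end{result}

To first order in $M$, with $v^2=1-\Gamma^{-2}$, Eq.~\eqref{eq:edge} gives
\begin{equation}
b_{uu}=-\frac{M\Gamma^3}{b^2}\left(1-3v^2+2v^3\right).
\end{equation}
We recognize Hilbert's factor, completed by a term $2v^3$ due to the Shapiro delay of the light (the relation between the two effects is discussed in~\cite{Kutschera}). The sum is $(1-v)^2(1+2v)$, which never changes sign.

\subsection{The center of the image}

Now let the core fill the whole ball, so that $r_s=\chi_c$ and $a=2\mu\sinh^2(\eta/2)$. A ray leaving the center at $\eta$ reaches the surface at $\eta+\chi_c\equiv2\alpha$. The redshift factor of the surface on that ray is
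\begin{equation}
x\equiv1+z_{\rm surf}=\frac{1}{\Gamma+\dot R}=\frac{\sinh\alpha}{\sinh(\alpha+\chi_c)}\in(0,1)\,.
\end{equation}
Inside the ball $\omega\propto1/a$, so
\begin{equation}
A=x\,a(\eta+\chi_c)=\frac{2\mu\sinh^3\alpha}{\sinh(\alpha+\chi_c)}\,.
\end{equation}
Since $du=A\,d\eta$, we have $A^2A_{uu}=A\,\partial_\eta^2\ln A=\mu(x^3-3x)/2$. Equation~\eqref{eq:ratio} then gives the exact, observable counterpart of the relation found in~\cite{Braganca}.

\begin{result}
For a uniform ball,
\begin{equation}
\frac{\Omega_\Lambda}{\Omega_m}=\frac{(1-x)^2(2+x)}{4}\in\left(0,\frac12\right).
\label{eq:uniform}
\end{equation}
\end{result}

Both bounds are sharp, because at late times $x\to e^{-\chi_c}$ and $\chi_c$ is arbitrary. The observer does infer a positive cosmological constant, but it never overcomes the attraction of the matter.

\section{Application to cosmology: a core inside an envelope}
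\label{sec:cosmo}

An envelope does not affect the motion of the core, but it does affect $z$. As the envelope recedes, the clocks in the core appear to speed up. We now show that this produces an accelerating image.

We will use continuous dependence for ordinary differential equations in the following form. Suppose that the right-hand sides, and their derivatives in the unknown, are uniformly bounded on compact sets. Suppose that they converge, locally uniformly in the unknown, for almost every value of the independent variable. Then the solutions converge together with their derivatives with respect to the initial value. This follows from Gr\"onwall's inequality and dominated convergence.

\subsection{Late-time dynamics}

Let $p=\sqrt{\Gamma^2-1}$, and define
\begin{equation}
\kappa=\int_0^{r_s}\frac{dM}{\Gamma p\,(\Gamma+p)^2}\,.
\label{eq:kappa}
\end{equation}
This is finite because $M=\mu p^3$ in the core. Equation~\eqref{eq:V} gives $R\ge p(\Gamma+p)(\tau-\tau_0)$. Hence $\ln N\le\kappa/(\tau-\tau_0)$, and $M/(p^2R)=O(1/\tau)$ uniformly in $r$, since $M/p^3$ is bounded. It follows that, uniformly in $r$ as $\tau\to\infty$,
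\begin{equation}
\begin{gathered}
V\sim p(\Gamma+p)\,,\quad R\sim V\tau\,,\quad F\sim\frac{1}{R\Gamma(\Gamma+p)}\,,\\
F_R\sim-\frac{F}{R}\,,\quad F_{RR}\sim\frac{2F}{R^2}\,,\quad \frac{RV_R}{V}=O(1/\tau)\,.
\end{gathered}
\end{equation}
Differentiating Eq.~\eqref{eq:N} gives
\begin{align}
\partial_\tau\ln N&=\int F_RNV\,dM\,,\\
\partial_\tau^2\ln N&=\int\big[F_{RR}N^2V^2\nonumber\\
&\qquad+F_RV(N^2V_R+\partial_\tau N)\big]dM\,.
\end{align}
The first equation shows that $\partial_\tau N=O(\tau^{-2})$ and $\dot\ell\sim-\kappa/\tau^2$. In the second, the terms containing $F_R$ contribute $O(\tau^{-4})$, so $\ddot\ell\sim2\kappa/\tau^3$. Since $a\sim\tau$, $\dot a\to1$ and $a^2\ddot a=-\mu$, Eq.~\eqref{eq:Auu} yields $A^2A_{uu}\to\kappa-\mu$. We have obtained:

\begin{result}
For every ball,
\begin{equation}
\lim_{u\to\infty}\frac{\Omega_\Lambda}{\Omega_m}=\frac{\kappa}{2\mu}\in(0,\infty)\,.
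\label{eq:tracker}
\end{equation}
If $\kappa>\mu$, the image of the core accelerates at all sufficiently late times.
\end{result}

So the ratio does not run away as it does in $\Lambda$CDM. For a uniform ball, Eq.~\eqref{eq:kappa} gives $\kappa=\mu(2-3e^{-\chi_c}+e^{-3\chi_c})/2$, in agreement with Eq.~\eqref{eq:uniform}.

Every positive limit occurs. Surround the core by an envelope with constant $\Gamma=\cosh\chi_c$, in which $M$ increases up to a total mass $M_s$, and let all shells start from $R=0$ at $t=0$. We call this a \emph{simple ball}. From $t=\int_0^R(p^2+2M/\tilde R)^{-1/2}d\tilde R$ we get $\partial R/\partial M>0$, so its shells do not cross at any $t>0$. The core's share of $\kappa/\mu$ tends to zero with $\chi_c$, and the envelope adds a term proportional to its mass, which is arbitrary.

High speeds are not needed. For a slow envelope of mass $M_e$ and radius $R_e$, the condition $\kappa>\mu$ reads $H^2M_e/R_e>4\pi\rho/3$, where $H$ and $\rho$ are those of the core.

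\subsection{Matching the density parameters}

The two density parameters can also be prescribed separately, as is done in~\cite{Braganca} for the present epoch.

\begin{result}
\label{res:match}
For any $0<\Omega_m<1$ and $\Omega_\Lambda>0$, there is a simple ball whose image has exactly these density parameters at some instant.
\end{result}

We first take $\chi_c\to0$ at fixed $\mu$ and $M_s$. Label the shells by $\xi=M^{1/3}$. Then $R=\xi B(t,E)$, where $\dot B^2=E+2/B$, $B(0,E)=0$, and $E=p^2/\xi^2$. The function $B$ is smooth for $t>0$ and $E\ge0$. We have $0<E\le\mu^{-2/3}$ everywhere, and $E\to0$ for each $\xi>0$.

The ray equation is $dt/d\xi=B/\Gamma$ in the core and $dt/d\xi=(B-2E\,\partial_EB)/\Gamma$ in the envelope. Also $F\,dM=3\xi\,d\xi/[B\Gamma(\Gamma+\xi\dot B)]$. By continuous dependence, $\ell(\tau)$ converges with all its derivatives to the redshift function of a flat uniform ball of mass $M_s$. The convergence is uniform on compact sets of positive $(\tau,\mu,M_s)$. The true scale factor $a(\tau)$ of the core does not change in this limit.

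In the flat ball $B=\bar\eta^2/2$ and $t=\bar\eta^3/6$, and a ray leaving the center at $\bar\eta$ exits at $\bar\eta+M_s^{1/3}$. Put $y=\bar\eta/(\bar\eta+M_s^{1/3})\in(0,1)$. At the exit $\dot R=2(1-y)$, so $1+z=1/[y^2(3-2y)]$. Using $\tau\dot y=y(1-y)/3$, we find
\begin{equation}
\begin{split}
P\equiv-\tau\dot\ell&=\frac{2(1-y)^2}{3-2y}<\frac23\,,\\
S\equiv\tau^2\ddot\ell&=P\left[1+\frac{2y(2-y)}{3(3-2y)}\right].
\end{split}
\end{equation}
We describe the core by its true density parameter $\Omega=2\mu/(a\dot a^2)\in(0,1)$ and by
\begin{equation}
h\equiv\frac{\tau\dot a}{a}=\int_0^1\frac{dw}{\sqrt{1-\Omega+\Omega/w}}\,,
\end{equation}
which decreases from $1$ to $2/3$ as $\Omega$ grows. At a fixed $\tau$, we can choose $y$ and $\Omega$ freely through $M_s$ and $\mu$. Equations~\eqref{eq:Omegas} and \eqref{eq:Auu} become
\begin{align}
\Omega_m&=\frac{\Omega\,y^2(3-2y)}{(1-P/h)^2}\,,\label{eq:Om}\\
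\Omega_\Lambda-\frac{\Omega_m}{2}&=\frac{S/h^2-P/h-\Omega/2}{(1-P/h)^2}\,.\label{eq:OL}
\end{align}

At fixed $y$, the right-hand side of Eq.~\eqref{eq:Om} increases with $\Omega$, from $0$ to $(3-2y)^3/(4-3y)^2>1$. So for $0<\Omega_m<1$ it defines a continuous function $\Omega(y,\Omega_m)$. Let us vary $y$ at fixed $\Omega_m$.

As $y\to1$ we have $P,S\to0$ and $\Omega\to\Omega_m$, so $\Omega_\Lambda\to0$. As $y\to0$, Eq.~\eqref{eq:Om} forces $1-P/h=O(y)$, and hence $\delta\equiv1-\Omega=O(y)$. To first order,
\begin{equation}
h=\tfrac23\left(1+\tfrac15\delta\right),\quad
P=\tfrac23\left(1-\tfrac43y\right),\quad
S=\tfrac23\left(1-\tfrac89y\right).
\end{equation}
Equation~\eqref{eq:Om} then gives $\delta/y\to5(\sqrt{3/\Omega_m}-4/3)>0$. The numerator in Eq.~\eqref{eq:OL} is $\delta/10+O(y^2)$ and the denominator is of order $y^2$. So $\Omega_\Lambda\to+\infty$.

We can therefore choose a rectangle in the $(y,\Omega_m)$ plane on which the limiting model has the following property. On one pair of opposite sides $\Omega_\Lambda$ is strictly above and strictly below its target, and on the other pair the same holds for $\Omega_m$. These inequalities persist for small $\chi_c>0$. The Poincar\'e-Miranda theorem~\cite{Kulpa} states that two continuous functions on a rectangle, each with opposite signs on its own pair of opposite sides, have a common zero. This proves Result~\ref{res:match}.

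For orientation, substituting $\Omega=0.45$ and $y=0.158$ in Eqs.~\eqref{eq:Om} and \eqref{eq:OL} gives $\Omega_m\simeq0.31$ and $\Omega_\Lambda\simeq0.69$. This is a strong-field configuration, with $1+z\simeq15$.

\subsection{Reproducing the $\Lambda$CDM history}

So far we have matched one instant, or the late-time limit. We now match a whole history. Since the normalization of a scale factor is conventional, we allow a constant factor.

\begin{result}
\label{res:main}
Let $a_*(u)$ be any smooth positive function on a compact interval, let $n\ge0$ be an integer, and let $\epsilon>0$. There are a ball and a constant $k>0$ such that, for a suitable origin of $u$,
\begin{equation}
\left|\frac{d^j}{du^j}\big[kA(u)-a_*(u)\big]\right|<\epsilon\,,\qquad 0\le j\le n\,,
\end{equation}
on the whole interval.
\end{result}

The envelope will be ultrarelativistic, so that Eq.~\eqref{eq:U} reduces to a simple equation with one free function. We then choose that function so that each epoch of the history is shaped by a different part of the envelope.

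\subsubsection{Construction of the ball}

Extend $a_*$ to a slightly larger compact interval, and define $\sigma$ by $d\sigma=du/a_*$. Choose the origins so that $\sigma$ ranges over $I=[\sigma_1,\sigma_2]$ with $\sigma_1>0$, and $u=T(\sigma)>0$. Then $T_\sigma=a_*(T)$.

Let $s_f=\sigma_2+1$. Choose a smooth positive function $\phi$ on $[0,s_f]$ which equals $T_\sigma/T^2$ on $I$ and has $\int_{\sigma_2}^{s_f}\phi=1/T(\sigma_2)$. Then
\begin{equation}
\int_\sigma^{s_f}\phi(s)\,ds=\frac{1}{T(\sigma)}\,,\qquad\sigma\in I\,.
\label{eq:phi}
\end{equation}
We set
\begin{equation}
\gamma(s)=-\frac{d\ln\phi}{ds}\,,\qquad C(s)=e^{ks}\,\frac{\phi(0)}{\phi(s)}\,.
\end{equation}
For $k>\max|\gamma|$, the function $C$ increases from $C(0)=1$.

Let $K$ be a second large parameter. On the cone leaving the center at $\tau_0=1$, we prescribe three regions:
\begin{enumerate}
\item a core with $\mu=1/K$, $\chi_c=1$ and $a(1)=1$;
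\item an empty gap, in which $M$ is constant while $\Gamma$ increases to $K$ and $R_0$ increases to $2K^2$;
\item an envelope labeled by $s\in[0,s_f]$, with
\begin{equation}
\Gamma=Ke^{Ks}\,,\quad R_0=2C\Gamma^2\,,\quad\frac{dM}{ds}=4kC\Gamma^4\,.
\label{eq:profile}
\end{equation}
\end{enumerate}
All three functions are monotone. By Sec.~\ref{sec:setup}, these data define a ball that expands forever without shell crossing.

\subsubsection{The limit $K\to\infty$}

We keep $k$ fixed. In the core $a\to\tau$ and $N\to1$, with all $\tau$-derivatives on compact sets. The gap does not change $U$. Hence $\eta\to\ln\tau$, and $U\to\tau-1$ at $s=0$.

In the envelope, put $W=R/(2\Gamma^2)\ge1$ and
\begin{equation}
Y=\frac{\dot R}{\Gamma}=\left(1-\frac{1}{\Gamma^2}+\frac{M}{\Gamma^4W}\right)^{1/2}.
\end{equation}
Equation~\eqref{eq:U} becomes, exactly,
\begin{equation}
U=\int_C^W\!\frac{2\,d\tilde W}{Y(1+Y)}\,,\quad
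\partial_sU=kC\!\int_C^W\!\frac{4\,d\tilde W}{\tilde WY(1+Y)^2}\,.
\end{equation}
Integrating Eq.~\eqref{eq:profile} gives $M/\Gamma^4\le kC(s_f)/K+O(K^{-5})$. So $Y\to1$ uniformly, with all $W$-derivatives. By continuous dependence, $U$ converges with all $\tau$-derivatives to the solution of
\begin{equation}
\partial_sU=kC\ln\left(1+\frac UC\right),\qquad U|_{s=0}=\tau-1\,.
\label{eq:limit}
\end{equation}

\subsubsection{The limit $k\to\infty$}

We follow the rays $\tau=e^{k\sigma}$, $\sigma\in I$, in Eq.~\eqref{eq:limit}. The variable $\lambda=\ln(1+U/C)>0$ starts from $k\sigma$ and obeys
\begin{equation}
\partial_s\lambda=-k\left[1-(1+\lambda)e^{-\lambda}\right]-\gamma\left(1-e^{-\lambda}\right).
\end{equation}
To treat large and small $\lambda$ together, we use the monotone variable $\theta=(2/\lambda-\lambda)/k$. It satisfies
\begin{equation}
\partial_s\theta=g_0(\lambda)+\frac{\gamma(s)}{k}\,g_1(\lambda)\,,\qquad
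\theta|_{s=0}=-\sigma+\frac{2}{k^2\sigma}\,,
\label{eq:theta}
\end{equation}
where
\begin{equation}
\begin{split}
g_0&=(1+2/\lambda^2)\left[1-(1+\lambda)e^{-\lambda}\right],\\
g_1&=(1+2/\lambda^2)\left(1-e^{-\lambda}\right).
\end{split}
\end{equation}

We claim that $\theta(s_f)$ converges, with all $\sigma$-derivatives on $I$, to the value given by
\begin{equation}
\partial_s\theta=1+\gamma(s)\max(\theta,0)\,,\qquad\theta|_{s=0}=-\sigma\,.
\label{eq:thetalimit}
\end{equation}
The solution of Eq.~\eqref{eq:thetalimit} is $s-\sigma$ for $s\le\sigma$, and $\phi(s)^{-1}\int_\sigma^s\phi$ afterward. By Eq.~\eqref{eq:phi}, its final value is
\begin{equation}
\theta(s_f)=\frac{1}{\phi(s_f)\,T(\sigma)}\,.
\label{eq:final}
\end{equation}

The kink in Eq.~\eqref{eq:thetalimit} needs some care. The function $g_0$ is positive and tends to $1$ at both ends of $(0,\infty)$, so it has a positive infimum $g_{\min}\le1$. Fix $\Delta>0$ smaller than $\sigma_1$ and than the minimum of Eq.~\eqref{eq:final} on $I$, and such that $\Delta\max|\gamma|<g_{\min}/4$. We consider three ranges of $\theta$.
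\begin{enumerate}
\item For $\theta\le-\Delta$, we have $\lambda=\frac k2(\sqrt{\theta^2+8/k^2}-\theta)\ge k\Delta$. The right-hand side of Eq.~\eqref{eq:theta} tends to $1$ with all $\theta$-derivatives.

\item For $\theta\ge\Delta$, we have $k\lambda=4/(\theta+\sqrt{\theta^2+8/k^2})$, which tends to $2/\theta$ with all derivatives. The functions $g_0$ and $\lambda g_1$ are smooth at $\lambda=0$, with values $1$ and $2$. So the right-hand side tends to $1+\gamma\theta$ with all $\theta$-derivatives on compact sets.

\item For $|\theta|\le\Delta$, we have $0<g_1\le1+2/\lambda\le3+k\Delta$. The right-hand side is then at least $g_{\min}/2$ for large $k$, and we can take $\theta$ as the independent variable:
\begin{equation}
\frac{ds}{d\theta}=\frac{1}{g_0+\gamma(s)\,g_1/k}\,.
\end{equation}
This expression and its $s$-derivatives are bounded uniformly in $k$. For each $\theta\ne0$ they converge to those of $1/[1+\gamma(s)\max(\theta,0)]$. Hence the exit time from this range converges, with all derivatives, as a function of the entry time.
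\end{enumerate}
Each trajectory of Eq.~\eqref{eq:thetalimit} crosses $\theta=-\Delta$ and $\theta=\Delta$ once, upward and transversally, before $s_f$. The crossing times therefore also converge with all derivatives. Composing the three stages proves the claim.

At $s=s_f$ we now have $k\lambda\to2/\theta=2\phi(s_f)T(\sigma)$. Since $U=C(e^\lambda-1)$, it follows that
\begin{equation}
\frac{U}{L}\to T(\sigma)\,,\qquad L\equiv\frac{2\phi(s_f)\,C(s_f)}{k}\,,
\end{equation}
with all $\sigma$-derivatives on $I$.

To finish, take first $k$ and then $K$ large. For the exact ball, $u/L$ as a function of $\eta/k$ is then as close as we wish to $T$ in $C^{n+1}(I)$. Divide all lengths and times by $L$. This gives another ball and leaves $\eta$ unchanged. By Eq.~\eqref{eq:A}, $kA=du/d(\eta/k)$ is now $C^n$-close to $T_\sigma=a_*(T)$. Since $T_\sigma>0$, we can use $u$ as the independent variable, and Result~\ref{res:main} follows.

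\subsubsection{Comparison with $\Lambda$CDM}

We can apply Result~\ref{res:main} to
\begin{equation}
a_*\propto\sinh^{2/3}\left(\tfrac32\sqrt{\Omega_{\Lambda,0}}\,H_0u\right)
\label{eq:LCDM}
\end{equation}
over the range plotted in~\cite{Braganca}, from $a_*=10^{-3}$ to two Hubble times in the future. The model of~\cite{Braganca} is fitted to $\Lambda$CDM at the present time and departs from it at other times. Here the scale factor, the Hubble rate, the deceleration parameter and any finite number of higher derivatives agree throughout, to any chosen accuracy.

Neither the error $\epsilon$ nor the restriction to a finite interval can be removed. By Eq.~\eqref{eq:Auu} and $\dot\ell\le0$, we have $A_u\le\dot a$. So $A$ grows at most linearly, and cannot follow Eq.~\eqref{eq:LCDM} forever. Moreover, $U$ is analytic in $\tau$ in the core, and outside the core the right-hand side of Eq.~\eqref{eq:U} is analytic in $U$, locally uniformly in $r$. Hence $A(u)$ is analytic. Exact agreement with Eq.~\eqref{eq:LCDM} on one interval would extend to all later times, which we have just excluded.

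\section{Discussion and Conclusion}
\label{sec:conclusion}

We have replaced the coordinate acceleration of a dust ball by the motion of its image, and computed that motion exactly. Hilbert's repulsion survives in the image of a uniform ball only as a reduction of the attraction. With an envelope, the observer at infinity can see accelerated expansion. The ratio $\Omega_\Lambda/\Omega_m$ tends to the constant in Eq.~\eqref{eq:tracker}, and the observed density parameters are attained by a ball that is regular back to a simultaneous big bang. More generally, apart from smoothness and positivity, the Einstein-dust equations place no restriction on the apparent scale factor over a finite time that could be tested with finite accuracy.

The effect is optical, and it concerns the central part of the image. A particle on the line of sight, at a comoving distance $\chi$ in front of the center, has redshift factor $A/a(\eta+\chi)$. So spectroscopy of the core would reveal its true, decelerating expansion. Since we are not outside our Universe, these results do not explain the observed dark energy.

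The balls of Result~\ref{res:main} are also extreme. Their Lorentz factors and central redshifts are very large, and the patch of sky that follows the prescribed history may be very small. Their cores are nearly empty, so the value of $\Omega_m$ fitted to the history is not the one obtained by counting the mass in the core. We have shown that they are regular only to the future of the initial cone.

It remains open which histories are possible for balls that are free of shell crossings all the way back to the big bang. It would also be of interest to know how long $\Lambda$CDM can be followed when the counted density must match too.

\end{document}
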